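\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\pos}{\operatorname{pos}}

\title{Short proofs of two theorems on closed subgroups\\ of the R. Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golan-Polak and Sapir proved that Thompson's group $F$ contains a closed subgroup with decidable membership problem and undecidable conjugacy problem. We give a short proof of this theorem. The subgroup is the stabilizer of a finite-state coloring of the dyadic intervals, and its conjugacy classes are told apart by an invariant of a single point. We also give a short proof of their second theorem, that the closure of a finitely generated subgroup of $F$ is finitely generated and undistorted. Apart from basic facts about $F$, the only result we use is the existence of a finitely presented group with undecidable word problem.
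\end{abstract}

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. It is generated by two elements $x_0,x_1$ \cite{CFP}.

Many decision problems in $F$ have algorithmic solutions, among them the conjugacy problem \cite{GuSa,BM}, its simultaneous and twisted versions \cite{KM,BMV}, and the generation problem \cite{G}. For subgroups of $F$ the situation is different, as Golan-Polak and Sapir showed.

\begin{theorem}[{\cite[Theorem 1.1]{GPS}}]\label{main}
There is a subgroup $H\le F$ whose membership problem is decidable and whose conjugacy problem is undecidable.
\end{theorem}

In both problems, elements are given by tree diagrams or, equivalently, by words in $x_0,x_1$. The subgroup in \cite{GPS} is closed, in the following sense (see \cite{GS,G}).

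\begin{df}
For $K\le F$, the \emph{closure} $\Cl(K)$ is the group of all $f\in F$ for which $[0,1]$ can be cut at finitely many dyadic points so that on each piece $f$ agrees with an element of $K$. We call $K$ \emph{closed} if $\Cl(K)=K$. Clearly $\Cl(K)$ is always closed.
\end{df}

We give a new proof of Theorem \ref{main} which retains all the extra features of the original example: our $H$ is closed, it is the diagram group of a finite tree rewriting system, and membership is tested by one pass over a tree diagram.

The general plan is that of \cite{GPS}, which in turn follows \cite[Example 15.22]{GuSa}. One encodes a group $G$ with undecidable word problem in a rewriting system, and compares copies of one element placed at different locations. The use of cyclic shifts of a relator in Lemma \ref{pres} also comes from \cite{GPS}, where it is adapted from Campbell, Mitchell and Ru\v skuc \cite{CMR}. To carry out the plan, \cite{GPS} relies on three results: a criterion from \cite{CMR} for a semigroup to be a group, a theorem on copies of $F$ in diagram groups \cite[Theorem 25]{GuSa99}, and the classification of conjugate diagrams \cite[Section 15]{GuSa}. We need none of them. Relators are inserted by a one-line computation (Lemma \ref{insert}). Each dyadic point has an $H$-invariant position in $G$, and to distinguish conjugacy classes it is enough to look at the position of the left end of the support.

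We also reprove the other main result of \cite{GPS}. It applies, for example, to the finitely generated maximal subgroups of infinite index \cite{G22}, and it is an ingredient of the recent papers \cite{G26a,G26b}.

\begin{theorem}[{\cite[Theorem 1.4]{GPS}}]\label{undis}
If $K\le F$ is finitely generated, then $\Cl(K)$ is finitely generated and undistorted in $F$.
\end{theorem}

The original proof uses the Stallings $2$-core, the description of its paths in \cite{G}, Squier complexes of semi-complete rewriting systems, and a retraction of diagram groups. We write down the generators directly, as homeomorphisms. As in \cite[Section 5]{GPS}, the linear bound comes from building a tree from one side to the other.

\medskip
\textbf{Organization:} Section \ref{sec:pre} sets up subdivisions and colorings. Theorem \ref{main} is proved in Section \ref{sec:con}, and Theorem \ref{undis} is proved, independently, in Section \ref{sec:fin}. Section \ref{sec:exa} contains an example and Section \ref{sec:open} an open problem.

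\section{Preliminaries}\label{sec:pre}

Maps are composed from left to right. Letter-by-letter equality of words is denoted by $\equiv$.

\subsection{Subdivisions and diagrams}

The \emph{standard intervals} are those obtained from $[0,1]$ by repeated halving. We write $J^0,J^1$ for the left and right halves of $J$. The standard interval with binary address $b$ is denoted $[b]$, so that $[b]^0=[b0]$ and $[b]^1=[b1]$. A \emph{subdivision} of an interval with dyadic endpoints is a decomposition into finitely many standard intervals, listed from left to right. Any two subdivisions of the same interval have a common refinement, which is reached from each of them by halving.

Two subdivisions $D,E$ of $[0,1]$ with the same number of intervals define an element $f\in F$, which maps the $i$th interval of $D$ affinely onto the $i$th interval of $E$. We call $(D,E)$ a (tree) \emph{diagram} of $f$. Every $f\in F$ has a unique \emph{reduced} diagram, and its other diagrams arise from this one by repeatedly halving a pair of corresponding intervals \cite[\S2]{CFP}. In particular, either $D$ or $E$ can be made to refine any given subdivision.

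\subsection{Closed subgroups defined by colorings}

Let $Q$ be a finite set of \emph{colors}, let $a\in Q$, and let $q\mapsto(q^0,q^1)$ be an injective map $Q\to Q\times Q$, called \emph{splitting}. Give $[0,1]$ the color $a$, and whenever $J$ has color $q$, give $J^0,J^1$ the colors $q^0,q^1$. The colors of the intervals in a subdivision spell a word over $Q$. A diagram $(D,E)$ is \emph{matched} if $D$ and $E$ spell the same word.

\begin{lemma}\label{color}
The elements of $F$ that have a matched diagram form a closed subgroup $H$ with decidable membership problem.
\end{lemma}

\begin{proof}
Since splitting is injective, halving a pair of corresponding intervals does not change whether a diagram is matched. So all diagrams of an element of $H$ are matched, and membership is decided by coloring any one diagram. Any two elements of $F$ have diagrams of the form $(D,D')$ and $(D',D'')$, so $H$ is a subgroup. Finally, if $f\in\Cl(H)$, then on each interval of a sufficiently fine subdivision $f$ agrees with an element of $H$, which maps that interval affinely onto a standard interval of the same color. Hence $f\in H$.
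\end{proof}

In the terminology of \cite{GPS}, the rules $q^0q^1\to q$ form a finite tree rewriting system, and $H$ is its diagram group with base $a$.

An \emph{expansion} of a word over $Q$ is the result of finitely many replacements of a letter $q$ by $q^0q^1$. Thus expanding the word of a subdivision corresponds to refining the subdivision. Write $w\sim w'$ if $w$ and $w'$ have a common expansion. Two expansions of the same word have a common expansion (take the union of the two binary forests), so $\sim$ is an equivalence relation. It clearly respects concatenation.

\section{The conjugacy problem}\label{sec:con}

Indices of the letters $a_i$ are read modulo $n$.

\begin{lemma}\label{pres}
Some group $G$ with undecidable word problem has a monoid presentation $\la a_1,\dots,a_n\mid r_1=\dots=r_n=1\ra$, with $n\ge2$, in which $r_i$ begins with $a_{i+1}a_{i+2}$ for every $i$.
\end{lemma}

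\begin{proof}
By the Novikov--Boone theorem \cite[Chapter 12]{Rot}, there is a finitely presented group with undecidable word problem. After adding free generators or empty relators, we get such a group $G=\la a_1,\dots,a_{n-1}\mid u_1,\dots,u_{n-1}\ra$ with equally many generators and relators. Add a generator $a_n$ and the relator $r_n\equiv a_1\cdots a_n$. Each $a_i\iv$ now equals a positive word, so we may take the $u_i$ to be positive. For $i<n$, replace $u_i$ by $r_i\equiv a_{i+1}\cdots a_na_1\cdots a_i\,u_i$. This does not change the group, since the added prefix is a cyclic shift of $r_n$. In the monoid defined by $r_1=\dots=r_n=1$ every generator begins a relator, and so has a right inverse. That monoid is therefore a group, namely $G$.
\end{proof}

Put $A=\{a_1,\dots,a_n\}$ and $a=a_n$. Take one color $\la w\ra$ for each nonempty proper suffix $w$ of the words $r_1a_1,\dots,r_na_n$, and identify $\la a_i\ra$ with $a_i$. The colors split as follows:
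\[
a_i\mapsto(a_{i+1},\la w\ra)\ \text{ where } r_ia_i\equiv a_{i+1}w,
\qquad
\la a_jw\ra\mapsto(a_j,\la w\ra)\ \text{ for nonempty } w.
\]
This map is injective because $r_ia_i$ is never a proper suffix of $r_ja_j$ (compare the last letters). Let $H$ be the subgroup given by Lemma \ref{color} for this coloring. Note that $\la w\ra$ expands to $w$, and $a_i$ expands to $r_ia_i$.

\begin{lemma}\label{insert}
If words $u,v$ over $A$ are equal in $G$, then $ua\sim va$.
\end{lemma}

\begin{proof}
Each $a_j$ expands to a word beginning with $a_{j+1}$. By iterating, for all $i,j$ we get $a_j\sim a_iz$ for some word $z$. Hence
\[
r_ia_j\sim r_ia_iz\sim a_iz\sim a_j .
\]
So any relator may be inserted or deleted in front of any letter. By Lemma \ref{pres}, such steps take $ua$ to $va$.
\end{proof}

Let the color $\la w\ra$ represent the element $w$ of $G$. Since $r_i=1$ in $G$, expansion does not change the element represented by a word over $Q$. So we may define the \emph{position} $\pos(\alpha)\in G$ of a dyadic point $\alpha$ as the element represented by any subdivision of $[0,\alpha]$, with $\pos(0)=1$. Thus $\pos(1)=a$. Every $h\in H$ has a matched diagram in which $\alpha$ is a subdivision point, and therefore
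\begin{equation}\label{inv}
\pos(h(\alpha))=\pos(\alpha)\qquad(h\in H).
\end{equation}

Next we find intervals of color $a$ at prescribed positions. For $1\le j\le n$ let $b_j=0^{j-1}10^{2n-j}$, and follow this address from an interval of color $a$. The initial zeros lead to the color $a_{j-1}$. The digit $1$ passes over a left half of color $a_j$ and enters a color $\la a_{j+1}w\ra$ with $w$ nonempty. The remaining zeros lead through $a_{j+1},a_{j+2},\dots$ to $a_{2n}=a$. For a possibly empty word $u\equiv a_{j_1}\cdots a_{j_m}$, put
\[
J_u=[b_{j_1}\cdots b_{j_m}b_n].
\]
Then $J_u$ has color $a$, and the left halves passed over on the way to it form a subdivision of the part of $[0,1]$ to its left, spelling $ua$.

\begin{lemma}\label{move}
If $u=v$ in $G$, then some element of $H$ maps $J_u$ affinely onto $J_v$.
\end{lemma}

\begin{proof}
The right half of an interval inherits the last letter of its color. So the last color of every subdivision of $[0,1]$ ends in $a$. Also $1\notin J_u$. Subdividing to the right of $J_u$ and expanding each $\la w\ra$ to $w$, we obtain a subdivision of $[0,1]$ that spells
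\[
(ua)\,a\,(z_ua),
\]
where the middle letter is the color of $J_u$ and $z_u$ is a word over $A$. Do the same for $v$. Both words represent $\pos(1)$, so $z_u=z_v$ in $G$. By Lemma \ref{insert}, $ua\sim va$ and $z_ua\sim z_va$. Hence the two subdivisions can be refined outside $J_u$ and $J_v$ to a matched diagram in which $J_u$ corresponds to $J_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{color}, $H$ is closed and has decidable membership problem. Lemma \ref{move}, applied to $r_1$ and the empty word, shows that $H\neq1$. Fix $1\ne f\in H$. Let $f_u$ be the copy of $f$ in $J_u$: on $J_u$ it is the conjugate of $f$ by the increasing affine map $[0,1]\to J_u$, and elsewhere it is the identity. That affine map preserves colors, so $f_u\in H$. A diagram of $f_u$ is computable from $u$. It therefore suffices to show that
\[
f_u\text{ and }f_v\text{ are conjugate in }H\iff u=v\text{ in }G .
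\]

If $u=v$ in $G$, the element given by Lemma \ref{move} conjugates $f_u$ to $f_v$.

Conversely, let $\gamma$ and $\gamma_u$ be the infima of the sets of points moved by $f$ and by $f_u$. The point $\gamma$ is $0$ or a breakpoint of $f$, so it is dyadic, and $\pos(\gamma_u)=ua\pos(\gamma)$. If $h\iv f_uh=f_v$ with $h\in H$, then $h(\gamma_u)=\gamma_v$. By \eqref{inv}, $ua\pos(\gamma)=va\pos(\gamma)$, so $u=v$ in $G$.
\end{proof}

\section{Closures of finitely generated subgroups are finitely generated and undistorted}\label{sec:fin}

Call a standard interval a \emph{caret} of $f\in F$ if $f$ does not map it affinely onto a standard interval, and let $N(f)$ be the number of carets of $f$. If $(D,E)$ is the reduced diagram of $f$, then $D$ is obtained from $[0,1]$ by halving exactly the carets of $f$, and $E$ by halving exactly the carets of $f\iv$. Both have $N(f)+1$ intervals. A caret of $fg$ is either a caret of $f$ or is mapped by $f$ onto a caret of $g$. Hence $N(fg)\le N(f)+N(g)$, and there is a constant $C$ with
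\begin{equation}\label{carets}
N(f)\le C\,|f|_{\{x_0,x_1\}}\qquad(f\in F),
\end{equation}
where $|\cdot|$ denotes word length.

Let $K$ be generated by a finite set $S=S\iv\subseteq F$. In this section $H$ denotes $\Cl(K)$. Two standard intervals are \emph{equivalent} if an element of $H$ maps one affinely onto the other. In that case their left halves are equivalent, and so are their right halves. The next lemma takes the place of the finiteness of the Stallings $2$-core.

\begin{lemma}\label{finite}
Every caret of an element of $H$ is equivalent to a caret of an element of $S$.
\end{lemma}

\begin{proof}
Suppose that $J$ is equivalent to no caret of an element of $S$. By induction on word length, every $k\in K$ maps $J$ affinely onto a standard interval. Suppose $k$ fixes an interior point of $J$ and has slope $\lambda$ there. For all $m\in\mathbb Z$, the element $k^m$ has slope $\lambda^m$ at that point, hence on all of $J$. As $k^m(J)\subseteq[0,1]$, this forces $\lambda=1$, so $k$ is the identity on $J$. Consequently, two elements of $K$ that agree at an interior point of $J$ agree on $J$. Applying this to consecutive pieces of an element $h\in H$, we see that $h$ agrees on $J$ with a single element of $K$. So $J$ is not a caret of $h$.
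\end{proof}

Choose a \emph{base point} in each $H$-orbit of dyadic points. In each equivalence class of standard intervals choose a representative $I$, and choose $s,t\in H$ such that $s$ takes the left endpoint of $I$ to a base point and $t$ takes the right endpoint to a base point. For $I=[0,1]$ take $s=t=1$. For $J$ equivalent to $I$, let $\varphi_J$ be the increasing affine map $J\to I$ followed by $s$, and let $g_J=s\iv t$. Then:
\begin{enumerate}
\item[(a)] $\varphi_J$ is a restriction of an element of $H$. The left endpoint of $J$ is sent to the base point of its orbit by $\varphi_J$, and the right endpoint is sent to the base point of its orbit by $\varphi_Jg_J$.
\item[(b)] If $J$ and $J'$ are equivalent, then $g_J=g_{J'}$, and $\varphi_J$ is the increasing affine map $J\to J'$ followed by $\varphi_{J'}$.
\end{enumerate}

For a subdivision $D=(J_1,\dots,J_m)$ of $[0,1]$, put $w_i=g_{J_1}\cdots g_{J_{i-1}}$ and define
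\[
\sigma_D=\varphi_{J_i}w_i\iv\quad\text{on }J_i\qquad(1\le i\le m).
\]
By (a), $\varphi_{J_i}g_{J_i}$ and $\varphi_{J_{i+1}}$ agree at the common endpoint of $J_i$ and $J_{i+1}$, so these formulas fit together. The map $\sigma_D$ is continuous and agrees on each $J_i$ with an element of $H$. Since $H$ is closed, $\sigma_D\in H$. Set $\tau(D,i)=\sigma_Dw_i$, so that
\begin{equation}\label{advance}
\tau(D,i+1)=\tau(D,i)\,g_{J_i}.
\end{equation}

\begin{lemma}\label{halve}
If $D'$ is obtained from $D$ by halving $J=J_i$, then $\tau(D',i)=\tau(D,i)\,y_J$, where $y_J\in H$ depends only on the equivalence class of $J$.
\end{lemma}

\begin{proof}
The element $w_i$ is the same for $D$ and $D'$, and $\tau(D,i)$ and $\tau(D',i)$ agree to the left of $J$. On $J$ the first is $\varphi_J$, while the second is $\varphi_{J^0}$ on $J^0$ and $\varphi_{J^1}g_{J^0}\iv$ on $J^1$. On $J_k$ with $k>i$, they are $\varphi_{J_k}p\iv g_J\iv$ and $\varphi_{J_k}p\iv g_{J^1}\iv g_{J^0}\iv$, where $p=g_{J_{i+1}}\cdots g_{J_{k-1}}$. Therefore
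\[
\tau(D,i)\iv\tau(D',i)=
\begin{cases}
1&\text{to the left of }\varphi_J(J),\\
\varphi_J\iv\varphi_{J^0}&\text{on }\varphi_J(J^0),\\
\varphi_J\iv\varphi_{J^1}g_{J^0}\iv&\text{on }\varphi_J(J^1),\\
g_Jg_{J^1}\iv g_{J^0}\iv&\text{to the right of }\varphi_J(J).
\end{cases}
\]
By (b), the right-hand side depends only on the class of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undis}]
Let $Y\subseteq H$ be the finite set of all $y_J,g_{J^0},g_{J^1}$, where $J$ is a caret of an element of $S$. By Lemma \ref{finite}, $Y$ contains these three elements whenever $J$ is a caret of an element of $H$.

Let $h\in H$ have reduced diagram $(D,E)$, with $m=N(h)+1$ intervals on each side. Corresponding intervals are equivalent. By (b), $D$ and $E$ therefore have the same elements $w_i$, and $h\sigma_E=\sigma_D$. Hence
\[
h=\tau(D,m)\,\tau(E,m)\iv .
\]
Start with the trivial subdivision and the index $i=1$, for which $\tau=1$. If the $i$th interval of the current subdivision does not belong to $D$, halve it. Otherwise increase $i$ by one. We reach the pair $(D,m)$ after $m-1$ steps of each kind. The intervals halved are carets of $h$, and the intervals passed are halves of carets of $h$. By Lemma \ref{halve} and \eqref{advance}, each step multiplies $\tau$ by an element of $Y$. So $\tau(D,m)$ is a product of $2N(h)$ elements of $Y$. The same holds for $\tau(E,m)$, using the carets of $h\iv$. Thus $Y$ generates $H$ and, by \eqref{carets},
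\[
|h|_Y\le4N(h)\le4C\,|h|_{\{x_0,x_1\}}.\qedhere
\]
\end{proof}

\section{An example}\label{sec:exa}

Take $K=F$ in Section \ref{sec:fin}. The base points may be chosen to be $0,\frac12,1$, and there are four classes of standard intervals, represented by $[0,1]$, $L=[0,\frac12]$, $R=[\frac12,1]$ and $M=[\frac12,\frac34]$. On binary expansions, the usual generators act by the prefix replacements
\begin{align*}
x_0&:\ 00\to0,\quad 01\to10,\quad 1\to11,\\
x_1&:\ 0\to0,\quad 100\to10,\quad 101\to110,\quad 11\to111 .
\end{align*}
Choose $t=x_0\iv$ for $M$, and let all other $s,t$ be trivial. Then $g_M=x_0\iv$, $y_L=x_0$, $y_M=x_1$, and the remaining $g_J,y_J$ are trivial. So the construction returns the usual generators of $F$, and the proof gives $|f|_{\{x_0,x_1\}}\le4N(f)$. Together with \eqref{carets}, this is Burillo's comparison of word length with the number of carets \cite{Bur}.

\section{An open problem}\label{sec:open}

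The subgroup $H$ of Section \ref{sec:con} is not finitely generated. Indeed, $J_u$ is a caret of $f_u$, and by \eqref{inv} the intervals $J_u,J_v$ are inequivalent when $u\ne v$ in the infinite group $G$. If $H$ were finitely generated, this would contradict Lemma \ref{finite}. Thus our argument does not answer the following question.

\begin{prob}[{\cite[Problem 7.1]{GPS}}]
Can a closed subgroup of $F$ with undecidable conjugacy problem be finitely generated?
\end{prob}

\end{document}
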